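\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
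\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Siegel Eisenstein series of arbitrary level]{Recursion formulas for ramified Siegel series\\ of arbitrary congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunji proved a recursion formula, in the degree, for the Euler $p$-factors of the Fourier coefficients of Siegel Eisenstein series on $\varGamma_0^n(p)$, where $p$ is odd and the character is trivial or quadratic. We extend it to principal congruence subgroups of every level, to all cusps and to all tame characters, over any non-archimedean local field, dyadic fields included. The number of terms is bounded in terms of the degree alone. For wild characters we prove a longer recursion formula in characteristic different from $2$, and a product formula in odd residue characteristic.
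\end{abstract}

\maketitle

\section{Introduction}

A non-degenerate Fourier coefficient of a Siegel Eisenstein series is an Euler product, whose factors are known as Siegel series. At level one Katsurada \cite{Kat} determined them by a recursion, which expresses the series of degree $n$ at $s$ through the series of degree $n-1$ at $s-1$ and $s$. He derived it from an induction formula for local densities and a functional equation. Ikeda and Katsurada \cite{IK1,IK2} treated all non-archimedean local fields of characteristic $0$ by means of the Gross--Keating invariant. In the dyadic case their recursion sometimes lowers the degree by two.

Less is known at primes dividing the level. For $\varGamma_0^n(p)$ with $p$ odd, Gunji and Watanabe obtained long closed formulas by the method of Sato and Hironaka \cite{SH}; see \cite{Wat1}. Takemori \cite{Ta} found a product formula for the usual Eisenstein series with a primitive character of odd conductor having no quadratic local component. In degree two there are further results, for square-free level \cite{Di} and for paramodular level \cite{PS}. The closest work to ours is Gunji's paper \cite{Gu2}. For odd $p$ and a trivial or quadratic character modulo $p$, it shows that the Siegel series of the $n+1$ eigenfunctions of $U(p)$ satisfy
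\begin{equation}\label{gunji}
S_n^{(\nu)}(T,s)=\frac{1-p^{\nu+1-2s}}{1-p^{n+1-2s}}S_{n-1}^{(\nu-1)}(T_0,s-1)-\frac{H_n(T,s)}{1-p^{n+1-2s}}S_{n-1}^{(\nu)}(T_0,s).
\end{equation}
Here $T$ is diagonal with non-decreasing orders, $T_0$ omits its last entry, and $H_n$ is explicit. The proof uses the functional equations of \cite{Gu1} and inductive relations due to Katsurada and to Watanabe \cite{Wat2}.

\bigskip

We remove the restrictions on the prime, the group, the level and the character. Let $F$ be a non-archimedean local field with residue field of order $q$, and let $\chi$ be a quasi-character of $F^\times$. The local component of an Eisenstein series is a vector $f$ in the degenerate principal series $I_n(\chi)$, and we write $S(f,T)$ for its Siegel series. The vectors belonging to the cusps of principal congruence subgroups will be called \emph{cusp functions}. They span $I_n(\chi)$.

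In section \ref{S2} we define two operators $A\colon I_n(\chi)\to I_{n-1}(\chi|\cdot|^{-1})$ and $B\colon I_n(\chi)\to I_{n-1}(\chi)$, which remove the last coordinate; $A_j$ and $B_j$ remove the $j$-th one. For tame $\chi$ and generic $x\in\R^n$ we also define a subspace $I_n(\chi)^x$ with a basis of $2^n$ functions $f_J$, and we compute $A$ and $B$ in this basis. Section \ref{S3} gives a reduction theory of quadratic forms relative to $x$. Section \ref{S4} proves the main theorem.

\begin{theorem}[Propositions \ref{level}, \ref{reduction}, Theorems \ref{recI}, \ref{recII}]\label{main}
Let $F$ be any non-archimedean local field and let $\chi$ be tame.
\begin{enumerate}[$(1)$]
\item Every cusp function, of any level, is a translate of a single $f_J\in I_n(\chi)^x$ by an element of the Siegel parabolic subgroup, for a suitable $x$.
\item Let $T$ be any quadratic form on $F^n$, and suppose that $S(\,\cdot\,,T)$ is not zero on $I_n(\chi)^x$. In suitable coordinates one of the formulas
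\begin{align*}
S(f,T)&=S(Af,T_0)+h\,S(Bf,T_0),\\
S(f,T)&=S(A_{n-1}A_nf,T_0)-h_1S(A_nB_{n-1}f,T_0)\\
&\qquad-h_2S(A_{n-1}B_nf,T_0)+h_3S(B_{n-1}B_nf,T_0)
\end{align*}
holds for all $f\in I_n(\chi)^x$. Here $T_0$ is the restriction of $T$ to the first $n-1$, respectively $n-2$, coordinates. The numbers $h,h_1,h_2,h_3$ are independent of $f$, and are given explicitly by Gauss sums over the residue field.
\end{enumerate}
\end{theorem}

Thus the Siegel series of a cusp function is a sum of explicit products, and their number is bounded independently of the level, of $q$ and of $T$. Over $\Q$ this covers all Siegel Eisenstein series on $\varGamma^n(N)$ for square-free $N$, and for arbitrary $N$ those whose character has square-free conductor. The proof is a direct cancellation argument in the defining integral, and needs no functional equation.

Section \ref{S5} deals with the remaining characters.

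\begin{theorem}[Theorems \ref{recIII}, \ref{product}, Proposition \ref{cusp}]
Assume $\operatorname{char}F\ne2$.
\begin{enumerate}[$(1)$]
\item For every $\chi$, every $f\in I_n(\chi)$ and every non-degenerate $T$, there is an explicit recursion from degree $n$ to degree $n-1$, whose number of terms is bounded independently of $T$.
\item If $q$ is odd and $\chi$ is wild, then the Siegel series of a cusp function at a non-degenerate $T$ is either zero or the product of one matrix Gauss sum, at most $n$ classical Gauss sums and an elementary factor.
\end{enumerate}
\end{theorem}

For wild $\chi$ and even $q$ our bound on the number of terms does depend on the level, and wild characters in characteristic $2$ are not treated. In section \ref{S6} we deduce (\ref{gunji}) and work out two examples.

\begin{notation}
Let $\fo,\fp,\varpi$ be the ring of integers of $F$, its maximal ideal and a prime element. We fix an additive character $\psi$ that is trivial on $\fo$ but not on $\fp^{-1}$, and give $\fo$ volume $1$. Write $\chi=\omega|\cdot|^s$ with $\omega$ unitary. We call $\chi$ \emph{tame} if it is trivial on $1+\fp$, and \emph{wild} otherwise. We assume $\re s>n$ and put $\lambda=\chi(\varpi)^2q^{n+1}$.

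For a quadratic form $T(v)=\sum_{i\le j}t_{ij}v_iv_j$ and $X\in\Sym^n(F)$, put
\[ T(v,w)=T(v+w)-T(v)-T(w),\quad T[g](v)=T(gv),\quad \langle T,X\rangle=\sum_{i\le j}t_{ij}X_{ij}. \]
If $T$ is viewed as a half-integral matrix, then $\langle T,X\rangle=\Tr(TX)$. We call $T$ \emph{degenerate} if $T(v)=0$ and $T(v,\cdot)=0$ for some $v\ne0$. The standard basis is $e_1,\dots,e_n$, and $T^{(k)}$ is the restriction of $T$ to $F^k=\langle e_1,\dots,e_k\rangle$. For a \emph{weight} $x\in\R^n$ put
\[ x(v)=\min_i(\ord v_i+x_i),\qquad x(X)=\min_{i,j}(\ord X_{ij}+x_i+x_j). \]
A coordinate attaining the minimum is called \emph{leading}. The restriction of a weight to fewer coordinates is denoted by the same letter. We call $x$ \emph{generic} if $1,x_1,\dots,x_n$ are linearly independent over $\Q$. Finally, $\mu(\theta)=q^{-\lfloor\theta\rfloor-1}$ is the volume of $\{y\in F\mid\ord y>\theta\}$.
\end{notation}

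\section{Siegel series of arbitrary level}\label{S2}

\subsection{Ramified Siegel series}

Let $\cM_n$ be the set of $(C,D)\in M_{n,2n}(F)$ of rank $n$ with $C\,\tp D$ symmetric. Let $I_n(\chi)$ be the space of locally constant functions $f$ on $\cM_n$ with $f(gM)=\chi(\det g)^{-1}f(M)$ for $g\in\GL_n(F)$. The group $\Sp(n,F)$ acts by $(\gamma f)(M)=f(M\gamma)$. Put
\[ \bfm(g)=\sm{g&0\\0&\tp g^{-1}},\qquad \bfn(b)=\sm{1&b\\0&1},\qquad \bar\bfn(b)=\sm{1&0\\b&1}, \]
and let $P$ be the group of all $\bfm(g)\bfn(b)$.

\begin{definition}
The \emph{Siegel series} of $f\in I_n(\chi)$ is
\[ S(f,T)=\int_{\Sym^n(F)}f(1,X)\psi(\langle T,X\rangle)\,dX. \]
For $n=0$ we set $I_0(\chi)=\C$ and $S(f,T)=f$.
\end{definition}

A change of variables gives
\begin{equation}\label{P}
S(\bfm(g)\bfn(b)f,T)=\chi(\det g)^{-1}|\det g|^{n+1}\psi(-\langle T[g],b\rangle)\,S(f,T[g]).
\end{equation}

We say that $f$ has \emph{level} $\fp^m$, $m\ge1$, if it is fixed by the principal congruence subgroup modulo $\fp^m$. If $f\neq0$, then $\chi$ is trivial on $1+\fp^m$. Let $\varphi_m(C,D)=\chi(\det C)^{-1}$ if $C$ is invertible and $C^{-1}D\equiv0\bmod\fp^m$, and let $\varphi_m=0$ elsewhere. The \emph{cusp functions} $\kappa\varphi_m$, $\kappa\in\Sp(n,\fo)$, span the vectors of level $\fp^m$.

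Every Siegel Eisenstein series on $\varGamma^n(N)$ is a linear combination of series attached to a cusp and a Dirichlet character modulo $N$. By the usual unfolding (cf.\ \cite[\S18]{Shi}), the Euler $p$-factors of their non-degenerate Fourier coefficients are the numbers $S(f_p,T)$, where $f_p$ is a cusp function for $p\mid N$. The rest of the paper is local.

Embed $\Sp(n-1,F)$ in $\Sp(n,F)$ on the first $n-1$ coordinates. For $\gamma\in\Sp(n-1,F)$ and $(C,D)\in\cM_{n-1}$ put
\begin{align}
(Af)((1,0)\gamma)&=\int_{F^{n-1}\times F}(\gamma f)\left(1,\sm{0&y\\ \tp y&z}\right)dy\,dz,\label{defA}\\
(Bf)(C,D)&=f\sm{C&0&D&0\\0&0&0&1}.\notag
\end{align}
These operators correspond to the two pieces of the Jacquet module along the Klingen parabolic subgroup (cf.\ \cite{KR}). Replacing $\gamma$ by $\bfm(g)\gamma$ replaces $y$ by $g^{-1}y$ and gives a factor $\chi(\det g)^{-1}$. Replacing $\gamma$ by $\bar\bfn(b)\gamma$ replaces $z$ by $z-\tp yby$. Hence $Af\in I_{n-1}(\chi|\cdot|^{-1})$, while $Bf\in I_{n-1}(\chi)$. Both operators commute with $\Sp(n-1,F)$. Taking $\gamma=\bfn(X_0)$ gives
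\begin{equation}\label{zero}
S(f,T_0\perp0)=S(Af,T_0).
\end{equation}
The non-zero maximal minors of the pair in (\ref{defA}) are among $1,\pm y_i,\pm z,\pm y_iy_j$. So the integrand is $O(\max(1,|z|,|y_i|^2)^{-\re s})$, and (\ref{defA}) converges for $\re s>(n+1)/2$. Applying this to $|f|$ and using induction, we see that $S(f,T)$ converges absolutely for $\re s>n$.

Let $n=k+r$. If the lower right $r\times r$ block $Z$ of $X$ is invertible, we can write
\begin{equation}\label{schur}
X=(X_0\perp0)+\sm{U\\1}Z\,{}^t\!\sm{U\\1},\qquad dX=|\det Z|^k\,dX_0\,dU\,dZ.
\end{equation}
Row operations turn $(1,X)$ into $\sm{1&-U&X_0&0\\0&Z^{-1}&\tp U&1}$. Therefore
\begin{equation}\label{schur2}
\begin{gathered}
f(1,X)=\chi(\det Z)^{-1}\bigl(B^r\rho(Z^{-1},U)f\bigr)(1,X_0),\\
\text{where}\quad\rho(Y,U)=\bar\bfn(0\perp Y)\,\bfm\sm{1&-U\\0&1}.
\end{gathered}
\end{equation}
The map $\rho$ is a homomorphism from the additive group of pairs $(Y,U)$.

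\subsection{Reduction to Iwahori level}

From here to the end of section \ref{S4}, $\chi$ is tame and $x$ is generic. Give the row vectors in $F^{2n}$ the weight $\tilde x=(-x,x)$. Call $\xi\in M_{2n}(F)$ \emph{small} if $\tilde x(v\xi)>\tilde x(v)$ for all $v\ne0$. Then
\[ \cI_x=\{\gamma\in\Sp(n,F)\mid\gamma-1\text{ is small}\} \]
is a pro-$p$ Iwahori subgroup. Let $I_n(\chi)^x$ be its space of fixed vectors. We have $\bfn(b)\in\cI_x$ if $x(b)>0$, $\bar\bfn(b)\in\cI_x$ if $(-x)(b)>0$, and $\bfm(g)\in\cI_x$ if $g$ lies in the compact group
\[ \cK_x=\{g\in\GL_n(F)\mid x(ge_j-e_j)>x_j\text{ for all }j\}. \]

For $J\subset\{1,\dots,n\}$, let $\Delta_J(C,D)$ be the determinant of the matrix whose $j$-th column is that of $D$ for $j\in J$ and that of $C$ for $j\notin J$. These determinants do not all vanish, since every Lagrangian subspace is transversal to a coordinate one. Let $\Omega_J\subset\cM_n$ be the set on which $\ord\Delta_I+2\sum_{i\in I}x_i$ is minimal for $I=J$. By genericity the $\Omega_J$ partition $\cM_n$. Define
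\[ f_J=f_{J,x}=\chi(\Delta_J)^{-1}\ \text{ on }\Omega_J,\qquad f_J=0\ \text{ elsewhere}. \]
Let $1_J$ be the diagonal idempotent supported on $J$, and put $w_J=\sm{1-1_J&1_J\\-1_J&1-1_J}$. Let $x^J$ be obtained from $x$ by changing the sign of $x_j$ for $j\in J$.

\begin{lemma}\label{cells}
\begin{enumerate}[$(1)$]
\item $\Omega_J=\{g(1,Y)w_J\mid g\in\GL_n(F),\ Y\in\Sym^n(F),\ x^J(Y)>0\}$.
\item Let $\gamma\in\GL_{2n}(F)$, not necessarily symplectic, with $\gamma-1$ small. If $M$ and $M\gamma$ lie in $\cM_n$, then $f_J(M\gamma)=f_J(M)$.
\item The $f_J$ form a basis of $I_n(\chi)^x$, and $\Sp(n,F)=\bigcup_JPw_J^{-1}\cI_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair with $\Delta_J\ne0$ has the form $g(1,Y)w_J$. It lies in $\Omega_J$ if and only if all non-empty principal minors of $Y$ have positive $x^J$-weighted order. The minors of size $1$ and $2$ force $x^J(Y)>0$. Conversely, this inequality makes the weighted order of every non-empty minor positive, principal or not. This proves (1).

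It also shows that for $M\in\Omega_J$ the only leading coordinate of $\bigwedge^nM$, for the weight induced by $\tilde x$, is $\pm\Delta_J$. If $\gamma-1$ is small, then $\bigwedge^n\gamma-1$ strictly raises this weight. So $M\gamma\in\Omega_J$ and $\Delta_J(M\gamma)\in\Delta_J(M)(1+\fp)$, which gives (2).

If $x^J(Y)>0$, then $w_J^{-1}\bfn(Y)w_J\in\cI_x$. Hence the $\Omega_J$ are the orbits of $\GL_n(F)\times\cI_x$. The pairs $(0,1)w_J^{-1}$ represent all these orbits, and $P$ is the stabilizer of the row space of $(0,1)$. This gives (3).
\end{proof}

\begin{proposition}\label{level}
Every cusp function is equal to $\pi f_{J,x'}$ for some $\pi\in P$, some $J$ and some generic $x'$.
\end{proposition}

\begin{proof}
If all $x_i$ are close to $(1-2m)/4$, then $\varphi_m=f_{\emptyset,x}$. Write $\kappa\in\pi w_J^{-1}\cI_x$. By Lemma \ref{cells}(1), $\kappa\varphi_m=\pi w_J^{-1}f_{\emptyset,x}=\pi f_{J,x^J}$.
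\end{proof}

By (\ref{P}) it therefore suffices to compute $S(f_J,T)$. The operators $A$ and $B$ preserve invariance under $\cI_x$, and their matrices are as follows.

\begin{proposition}\label{AB}
We have $Bf_J=f_{J\setminus\{n\}}$ if $n\in J$, and $Bf_J=0$ otherwise. Write $Af_J=\sum_Ic(I,J)f_I$, where $I\subset\{1,\dots,n-1\}$. With $\xi=x^I$ and $j<n$ we have
\begin{align*}
c(I,I)&=\mu(-2x_n)\prod_{i<n}\mu(-\xi_i-x_n),\\
c(I,I\cup\{n\})&=\int_{\ord z<-2x_n}\chi(z)^{-1}\prod_{i<n}\mu(\tfrac12\ord z-\xi_i)\,dz,\\
c(I,I\triangle\{j,n\})&=\int_{\ord y<-\xi_j-x_n}\frac{\mu(2\ord y+2\xi_j)}{\chi(\pm y^2)}\prod_{i\ne j,n}\mu(\ord y+\xi_j-\xi_i)\,dy.
\end{align*}
The sign is $+$ if $j\in I$ and $-$ otherwise. All other $c(I,J)$ vanish. The two integrals are geometric series with ratio $\lambda$.
\end{proposition}

\begin{proof}
The formula for $B$ follows from the definitions. The number $c(I,J)$ is the integral (\ref{defA}) for $f=f_J$ and $\gamma=w_I$. For the pair $\bigl(1,\sm{0&y\\ \tp y&z}\bigr)w_I$, the only determinants $\Delta$ that can be non-zero are $\Delta_I=1$, $\Delta_{I\cup\{n\}}=z$ and $\Delta_{I\triangle\{j,n\}}=\pm y_j^2$. Up to a common constant, their weighted orders are
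\begin{equation}\label{weights}
0,\qquad\ord z+2x_n,\qquad2(\ord y_j+\xi_j+x_n).
\end{equation}
We integrate over the region where a given one of these is the least.
\end{proof}

In particular $Af_J$ involves at most $n$ basis vectors.

\section{Reduction of quadratic forms}\label{S3}

\begin{definition}
Let $\alpha\in\R^n$. We call $T$ \emph{$\alpha$-bounded} if $\ord t_{ij}\ge\alpha_i+\alpha_j$ for all $i\le j$. In that case $\ord T(v)\ge2\alpha(v)$ and $\ord T(v,w)\ge\alpha(v)+\alpha(w)$. A vector $v\ne0$ is \emph{regular} if
\[ \ord T(v)=2\alpha(v),\quad\text{or}\quad\ord T(v,e_j)=\alpha(v)+\alpha_j\ \text{ for some }j. \]
We call $T$ \emph{$\alpha$-regular} if it is $\alpha$-bounded and every $v\neq0$ is regular.
\end{definition}

The regularity of $v$ depends only on its leading coordinates. Norms of this kind go back to Bruhat and Tits \cite{BT}. For $\theta\in\R$ put $V_\theta=\{\alpha(v)\ge\theta\}/\{\alpha(v)>\theta\}$. Its dimension over $\fo/\fp$ is the number of $i$ with $\alpha_i\equiv\theta\bmod\Z$.

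\begin{lemma}\label{symm}
If $T$ is $\alpha$-regular, then the multiset $\{\alpha_i\bmod\Z\}$ is stable under negation. Equivalently, there is an involution $i\mapsto i'$ with $\alpha_i+\alpha_{i'}\in\Z$.
\end{lemma}

\begin{proof}
If $2\theta\notin\Z$, regularity says that the pairing $V_\theta\times V_{-\theta}\to\fo/\fp$ induced by $T(\cdot,\cdot)$ is non-degenerate.
\end{proof}

For a monomial matrix $g$, the function $\bfm(g)f_{J,x}$ is a constant multiple of some $f_{J',x'}$, where $x'$ comes from $x$ by a permutation and an integral translation. By (\ref{P}) we may therefore renumber and rescale the coordinates. We may also replace $T$ by $T[g]$ with $g\in\cK_x$, which does not change $S(f,T)$ for $f\in I_n(\chi)^x$. Given $\alpha$, we always write
\[ a_i=2(\alpha_i-x_i). \]

\begin{proposition}\label{reduction}
By these changes a degenerate $T$ can be brought to the form $T_0\perp0$. For a non-degenerate $T$ one can arrange that, for some $\alpha$ and for $k=n-1$ \emph{(type I)} or $k=n-2$ \emph{(type II)}, the following hold.
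\begin{enumerate}[$(1)$]
\item $T$ and $T_0=T^{(k)}$ are $\alpha$-regular.
\item $a_i<a_{k+1}=a_n$ for $i\le k$, and $e=\alpha_{k+1}+\alpha_n$ is an integer.
\item In type II, $\theta=\alpha_n-\alpha_{n-1}$ satisfies $0<\theta<1/2$ and does not lie in the $\Q$-span of $1,\alpha_1,\dots,\alpha_k$.
\end{enumerate}
If $a_n\le-1$, then $S(f,T)=0$ for all $f\in I_n(\chi)^x$.
\end{proposition}

\begin{proof}
If $T$ is degenerate, take $v\neq0$ with $T(v)=0$ and $T(v,\cdot)=0$. Scale it so that its $x$-leading coordinate $v_i$ is $1$, and replace $e_i$ by $v$.

Let $T$ be non-degenerate. We imitate the definition of the Gross--Keating invariant \cite{GK,IK1}. Consider the pairs $(g,\alpha)\in\cK_x\times\R^n$ such that $T[g]$ is $\alpha$-bounded and all $a_i\ge-c$. For large $c$ they form a non-empty closed set. Each $a_i$ is bounded on this set, since otherwise a limit point $g$ would give a degenerate $T[g]$. So the set is compact, and we can choose a pair for which the non-decreasing rearrangement of $(a_i)$ is lexicographically greatest. Replace $T$ by $T[g]$, and renumber so that $a_1\le\dots\le a_n$.

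We claim that $T^{(k)}$ is $\alpha$-regular whenever $k=n$ or $a_k<a_{k+1}$. Suppose that $v\in F^k$ is not regular for $T^{(k)}$. We may assume that all its non-zero coordinates are $\alpha$-leading, and that the last of them is $v_i=1$. For any other non-zero coordinate,
\[ \ord v_j+x_j-x_i=(a_i-a_j)/2\ge0, \]
and equality is excluded by genericity. Hence replacing $e_i$ by $v$ is a change by an element of $\cK_x$. The new form is $\alpha$-bounded, with strict inequalities at $(i,j)$ for all $j\le k$. It stays bounded if we increase $\alpha_i$ by a small $\epsilon$ and decrease all $\alpha_j$, $j>k$, by $\epsilon$. This contradicts maximality.

Now consider a maximal block of indices with a common value $a_i=a$. By the claim and Lemma \ref{symm}, the block has an involution with $\alpha_i+\alpha_{i'}=x_i+x_{i'}+a\in\Z$. Two different orbits would contradict genericity, so the block is a single orbit. This gives (1) and (2). It also gives $2\alpha_i\in x_i-x_{i'}+\Z$ for all $i$. In type II we have $\theta=x_n-x_{n-1}$, so (3) holds after rescaling $e_n$ and, if necessary, exchanging the last two coordinates.

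Finally let $a_n\le-1$. Since $e_n$ is regular, some $j$ satisfies $\ord t_{jn}=\alpha_j+\alpha_n<x_j+x_n-1$; the inequality is strict by genericity. So there is $b$ with $x(b)>0$ and $\psi(\langle T,b\rangle)\ne1$, and (\ref{P}) gives $S(f,T)=0$.
\end{proof}

The proof treats all blocks at once, so the change by $\cK_x$ is needed only at the first step of the recursion. For odd $q$ the two types correspond to the blocks of size one and two in the normal form of \cite[Theorem 2.1]{SH}.

\section{Recursion formulas for tame characters}\label{S4}

A degenerate $T$ is covered by (\ref{zero}), that is, by the first formula of Theorem \ref{main} with $h=0$. In this section we fix $f\in I_n(\chi)^x$, an integer $0\le k<n$ and a weight $\alpha$ with
\[ a_i<a_{k+1}=\dots=a_n\quad(i\le k),\qquad a_n>-1. \]
If $u_j$ $(j>k)$ are the columns of $U$, these conditions give
\begin{equation}\label{rhosmall}
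\ord Y_{ij}\ge\alpha_i+\alpha_j+1,\ \ \alpha(u_j)\ge\alpha_j\ \ (i,j>k)\quad\Longrightarrow\quad\rho(Y,U)\in\cI_x.
\end{equation}

\subsection{Cancellation}

Put $\deg X_{ij}=\ord X_{ij}+\alpha_i+\alpha_j$, and let $\sigma(X)$ be the least degree of an entry in the columns $j>k$. The entries of these columns that have degree $\sigma(X)$ are called leading. The \emph{class} of $X^0$ is the set $\{X\mid\sigma(X-X^0)>\sigma(X^0)\}$.

\begin{lemma}\label{cancel}
Let $T$ be $\alpha$-bounded, and let $\mathcal C$ be the class of $X^0$, where $\sigma=\sigma(X^0)\le-1$. Then $\int_{\mathcal C}f(1,X)\psi(\langle T,X\rangle)\,dX=0$ in each of the following cases.
\begin{enumerate}[$(1)$]
\item $T^{(k)}$ is $\alpha$-regular, and no $X^0_{ij}$ with $i,j>k$ is leading.
\item $T$ is $\alpha$-regular, and $\sigma<-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the last column $y^0$ of $X^0$ contains a leading entry, and in case (1) that $y^0\in F^k$. For $X\in\mathcal C$ let $y$ be the last column and $z=X_{nn}$. In both cases
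\begin{equation}\label{est}
\alpha(y-y^0)>\alpha(y^0)=\sigma-\alpha_n,\qquad\deg z>2\sigma+1.
\end{equation}
Since $y^0$ is regular, one of the following choices is possible.
\begin{enumerate}[(a)]
\item Take $w=ce_j$, with $j\le k$ in case (1), such that $\alpha(w)=-1-\alpha(y^0)$ and $\zeta=\psi(T(w,y^0))\ne1$. Put $X'=X+w\,\tp y+y\,\tp w+zw\,\tp w$.
\item Take $c$ with $\ord c=-1-2\alpha(y^0)$ and $\zeta=\psi(cT(y^0))\ne1$. Then $cz\in\fp$ by (\ref{est}). Put $w=cy/(1-cz)$ and $X'=X+w\,\tp y$.
\end{enumerate}
We show that $X\mapsto X'$ is a measure preserving bijection of $\mathcal C$ that multiplies the integrand by $\zeta$. This will prove the lemma.

Put $\delta_i=\ord w_i+\alpha_i-\alpha_n$. Then $\delta_i\ge-1-\sigma\ge0$ for all $i$, and $\delta_i>0$ for $i>k$. Hence
\[ \ord w_i+x_i-x_n=\delta_i+(a_n-a_i)/2>0, \]
so $g=1+w\,\tp e_n\in\cK_x$ and $\det g\in1+\fp$. We have $(1,X')=g(1,X)\bfm(g^{-1})$ in (a), and $(1,X')=(1,X)\diag(1,\tp g)$ in (b). Lemma \ref{cells}(2) gives $f(1,X')=f(1,X)$.

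For $j>k$, the terms $w_iy_j$, $y_iw_j$ and $zw_iw_j$ in position $(i,j)$ have degree greater than $\sigma$. For the last two this holds because $\delta_j>0$. For the first it holds because $\deg y_j>\sigma$ in case (1), and $\delta_i>0$ in case (2). So $X'\in\mathcal C$. The inverse map has the same form, with $-w/(1+w_n)$ for $w$ in (a) and $-c$ for $c$ in (b). In (a) the map is $X\mapsto gX\,\tp g$. In (b) it sends $y$ to $y/(1-cz)$, with Jacobian $(1-cz)^{-n-1}$, and translates the other entries by functions of $y$. Both maps preserve the measure.

Finally, $\langle T,X'-X\rangle$ equals $T(w,y)+zT(w)$ in (a) and $cT(y)/(1-cz)$ in (b). By (\ref{est}) these are congruent modulo $\fo$ to $T(w,y^0)$ and $cT(y^0)$ respectively.
\end{proof}

Choice (b) is needed only for even $q$. It is the reason for allowing non-symplectic $\gamma$ in Lemma \ref{cells}(2).

\begin{lemma}\label{gauss}
Let $T_0$ be $\alpha$-regular on $F^k$ and let $\beta\in\R^r$. Let $Z^0$ be a symmetric monomial matrix whose non-zero entries satisfy $\ord Z^0_{ij}+\beta_i+\beta_j=-1$. For $U=(u_1,\dots,u_r)\in M_{k,r}(F)$ put $\deg U=\min_i(\alpha(u_i)-\beta_i)$. Then
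\[ \int_{\beta(Z-Z^0)>-1}\int_{\deg U\ge\delta_0}\psi(\langle T_0,UZ\,\tp U\rangle)\,dU\,dZ \]
is independent of $\delta_0\le0$.
\end{lemma}

\begin{proof}
It suffices to show that each set $\{\deg(U-U^0)>\delta\}$ with $\delta=\deg U^0<0$ contributes zero. Choose $i$ with $\alpha(u_i^0)-\beta_i=\delta$. The phase is
\[ \sum_jZ_{jj}T_0(u_j)+\sum_{j<l}Z_{jl}T_0(u_j,u_l). \]
If $\ord T_0(u_i^0)=2\alpha(u_i^0)$, translate $Z_{ii}$ by an element $c$ with $\ord cT_0(u_i^0)=-1$. Otherwise take $j$ with $Z^0_{ij}\ne0$, and translate $u_j$ by a vector $w$ with $\alpha(w)-\beta_j=-\delta$ and $\ord Z^0_{ij}T_0(u_i^0,w)=-1$. Such a $w$ exists by regularity. Since $\delta<0$, these translations preserve the domain. Modulo $\fo$ they change the phase by the constants $cT_0(u_i^0)$ and $Z^0_{ij}T_0(u_i^0,w)$ respectively. After scaling $c$ or $w$ by a unit, $\psi$ is non-trivial on this constant.
\end{proof}

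\subsection{Forms of type I}

For an $\alpha$-regular form $T_0$ on $F^k$ and $l\in\Z$, put
\[ G_l=\int_{\ord z=-l}\chi(z)^{-1}|z|^k\int_{u\in F^k,\ 2\alpha(u)\ge l-1}\psi(zT_0(u))\,du\,dz,\qquad\tau_l=\sum_{j\ge l}G_j. \]
The integrand depends only on $z$ modulo $1+\fp$ and on the image of $u$ in $V_{(l-1)/2}$. So $G_l$ is a Gauss sum over the residue field. Moreover $G_{l+2}=\chi(\varpi)^2q^{k+2}G_l$. We also put $d=2(\alpha_1+\dots+\alpha_k)$.

\begin{lemma}\label{trunc}
Let $k=n-1$, let $T_0$ be $\alpha$-regular, and let $\sigma_0\le-1$. Then
\[ \int_{\sigma(X)>\sigma_0}f(1,X)\psi(\langle T_0\perp0,X\rangle)\,dX=S(Af,T_0)-\tau_{\lceil2\alpha_n-\sigma_0\rceil}S(Bf,T_0). \]
\end{lemma}

\begin{proof}
By (\ref{zero}) we have to compute the integral over $\sigma(X)\le\sigma_0$. By Lemma \ref{cancel}(1), only the part where $z=X_{nn}$ is leading contributes. In the coordinates (\ref{schur}) this part is given by $\ord z=-l$ with $l\ge2\alpha_n-\sigma_0$, by $\alpha(u)\ge\alpha_n$, and by no condition on $X_0$. By (\ref{schur2}) and (\ref{rhosmall}) we have there
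\begin{equation}\label{fB}
f(1,X)=\chi(z)^{-1}(Bf)(1,X_0).
\end{equation}
The integral over $X_0$ gives $S(Bf,T_0)$. Lemma \ref{gauss}, with $r=1$ and $\beta=(l-1)/2$, reduces the integral over $(z,u)$ to $G_l$.
\end{proof}

\begin{theorem}[The recursion formula I]\label{recI}
Let $T$ be of type I with $a_n>-1$. Then for all $f\in I_n(\chi)^x$,
\[ S(f,T)=S(Af,T_0)+h\,S(Bf,T_0),\qquad h=G^*-\frac{G_{e+1}+G_{e+2}}{1-\lambda}, \]
where
\[ G^*=\int_{\ord z=-e-1}\chi(z)^{-1}|z|^{n-1}\int_{u\in F^{n-1},\ 2\alpha(u)\ge e}\psi(zT(u+e_n))\,du\,dz. \]
\end{theorem}

\begin{proof}
On $\sigma(X)>-1$ we have $\langle T,X\rangle\equiv\langle T_0\perp0,X\rangle\bmod\fo$. By Lemma \ref{trunc} this region contributes $S(Af,T_0)-\tau_{e+1}S(Bf,T_0)$. By Lemma \ref{cancel}, the only other contribution comes from the $X$ with $\sigma(X)=-1$ and $X_{nn}$ leading. By (\ref{fB}) it equals $G^*S(Bf,T_0)$.
\end{proof}

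For unramified $\chi$ the coefficients have the same form in every residue characteristic. If $T$ is $\alpha$-regular and $j\in\Z$, then $\varpi^{-j}T$ induces a non-degenerate quadratic form on $V_{j/2}$. Put $\ve_j(T)=0$ if its dimension is odd. Otherwise put $\ve_j(T)=1$ if it is split and $\ve_j(T)=-1$ if it is not.

\begin{proposition}\label{unram}
Let $\chi=|\cdot|^s$. Then $G_l=(1-q^{-1})\,\ve_{l-1}(T_0)\,q^{d/2+(k/2+1-s)l}$. In type I, with $\eta=q^{(n+1)/2-s}$,
\[ h=q^{d/2}\eta^{e+1}\left(\frac{\ve_e(T)}{q^{1/2}}-\frac{\ve_e(T_0)(1-q^{-1}\eta^2)+\ve_{e+1}(T_0)(1-q^{-1})\eta}{1-\eta^2}\right). \]
\end{proposition}

\begin{proof}
Let $b$ be the dimension of the form induced by $T_0$ on $V_{(l-1)/2}$, and let $\ve=\ve_{l-1}(T_0)$. This form has $q^{b-1}+\ve(q-1)q^{b/2-1}$ zeros. So the mean of $\psi(zT_0(u))$ over the domain of $G_l$ is $\ve q^{-b/2}$. By Lemma \ref{symm} the lattice $\{2\alpha(u)\ge l-1\}$ has volume $q^{(d-kl+b)/2}$. This gives $G_l$.

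Apply the same computation to $T$ on the lattice $\{u+ce_n\mid2\alpha(u)\ge e,\ c\in\fo\}$, and separate $c\in\fo^\times$ from $c\in\fp$. The result is
\[ G^*=q^{d/2}\eta^{e+1}\bigl(q^{-1/2}\ve_e(T)-q^{-1}\ve_e(T_0)\bigr), \]
and the formula for $h$ follows.
\end{proof}

\subsection{Forms of type II}

Now let $k=n-2$, and put
\[ E_l(t)=q^{d+nl-1}\int_{\ord z=-l}\chi(-z^2)^{-1}\psi(tz)\,dz. \]
Since $E_{l+1}(0)=\lambda E_l(0)$, all the series in the next theorem are geometric.

\begin{theorem}[The recursion formula II]\label{recII}
Let $T$ be of type II with $a_n>-1$. Then for all $f\in I_n(\chi)^x$,
\begin{align*}
S(f,T)&=S(A_{n-1}A_nf,T_0)-h_1S(A_nB_{n-1}f,T_0)\\
&\qquad-h_2S(A_{n-1}B_nf,T_0)+h_3S(B_{n-1}B_nf,T_0),
\end{align*}
where $h_1=\sum_{l>e}q^lG_l$, $h_2=\sum_{l>e}q^lG_{l+1}$ and
\[ h_3=E_{e+1}(t_{n-1,n})+\sum_{l>e}\bigl(q^l(G_l+G_{l+1})\tau_{l+1}-E_l(0)\bigr). \]
\end{theorem}

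\begin{proof}
Put $T'=T_0\perp0$ and $R=S(B_{n-1}B_nf,T_0)$. Write $Z=\sm{z_1&z\\z&z_2}$ for the lower right block of $X$. The degrees of $z_1,z,z_2$ are
\[ \ord z_1+e-\theta,\qquad\ord z+e,\qquad\ord z_2+e+\theta. \]
By Proposition \ref{reduction}(3), modulo $\Z$ they differ from each other and from the degrees of the other entries in the last two columns.

The integrands for $T$ and $T'$ agree on $\sigma(X)>-1$, and $S(f,T')=S(A_{n-1}A_nf,T_0)$. It remains to compare the two integrals over $\sigma(X)\le-1$. By Lemma \ref{cancel}, only the following regions, with $l>e$, contribute for $T'$. For $T$ only the third region with $l=e+1$ contributes.

\emph{The entry $z_1$ is leading and has order $-l$.} Use (\ref{schur}) for the coordinate $n-1$, so that $X=X_1+z_1v\,\tp v$ with $v=u+e_{n-1}+ce_n$ and $u\in F^k$. The region is given by $\alpha(u)\ge\alpha_{n-1}$, $c\in\fo$ and $\sigma(X_1)>e-\theta-l$. Since $x_n-x_{n-1}=\theta$, the element $\rho$ in (\ref{schur2}) lies in $\cI_x$. Hence $f(1,X)=\chi(z_1)^{-1}(B_{n-1}f)(1,X_1)$. Apply Lemma \ref{trunc} to the integral over $X_1$, and Lemma \ref{gauss} to the integral over $(z_1,u)$. As $|z_1|^{n-1}=q^l|z_1|^k$ and $\lceil l+2\theta\rceil=l+1$, we get
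\[ q^lG_l\bigl(S(A_nB_{n-1}f,T_0)-\tau_{l+1}R\bigr). \]

\emph{The entry $z_2$ is leading and has order $-l-1$.} The same argument applies with the last two coordinates exchanged. Now $c$ runs over $\fp$, and $\lceil l+1-2\theta\rceil=l+1$. We get
\[ q^lG_{l+1}\bigl(S(A_{n-1}B_nf,T_0)-\tau_{l+1}R\bigr). \]

\emph{The entry $z$ is leading and has order $-l$.} Then $z_1\in\fp^{1-l}$, $z_2\in\fp^{-l}$ and $\det Z\in-z^2(1+\fp)$. In (\ref{schur}) with $r=2$, the columns of $U$ range over $\alpha(u_j)\ge\alpha_j$ $(j=n-1,n)$. By (\ref{rhosmall}),
\[ f(1,X)=\chi(-z^2)^{-1}(B_{n-1}B_nf)(1,X_0). \]
Let $\beta=\frac12(l-1-\theta,\,l-1+\theta)$. For $T'$, Lemma \ref{gauss} lets us restrict to $\deg U\ge0$. For $l=e+1$ this is already the whole range of $U$. As no $\beta_j-\alpha_i$ is an integer, in fact $\deg U>0$. So the phase is congruent modulo $\fo$ to $\langle T_0,X_0\rangle$ for $T'$, and to $\langle T_0,X_0\rangle+t_{n-1,n}z$ for $T$. By Lemma \ref{symm} the range of $U$ has volume
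\[ \prod_{i\le k}\mu(\beta_1-\alpha_i)\mu(\beta_2-\alpha_{i'})=q^{d-kl}. \]
The range of $(z_1,z_2)$ has volume $q^{2l-1}$, and $|\det Z|^k=q^{2kl}$. Hence the region contributes $E_l(0)R$ for $T'$, and $E_{e+1}(t_{n-1,n})R$ for $T$.

Subtract the contributions for $T'$ from $S(f,T')$, and add the contribution for $T$. This gives the theorem.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Wild characters}\label{S5}

In this section $\operatorname{char}F\ne2$, and we identify quadratic forms with symmetric matrices.

\subsection{A recursion formula for an arbitrary vector}

The following computation is close in spirit to Ikeda's description of the Fourier--Jacobi coefficients of Eisenstein series \cite{Ik}.

\begin{theorem}[The recursion formula III]\label{recIII}
Let $\chi$ be arbitrary and let $f\in I_n(\chi)$ have level $\fp^m$. Let $T=\diag(t_1,\dots,t_n)$ with $\ord t_1\le\dots\le\ord t_n<\infty$, and put $T_0=T^{(n-1)}$. If $\ord t_n<-m$, then $S(f,T)=0$. Otherwise
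\[ S(f,T)=S(Af,T_0)+\sum_{y,u}h(y,u)\,S(B\rho(y,u)f,T_0), \]
where $y\in\fp^{1-m}/\fp^m$, $u\in(2^{-1}\fp^{1-m}/\fp^m)^{n-1}$ and
\[ h(y,u)=\int_{z^{-1}\in y+\fp^m}\frac{|z|^{n-1}}{\chi(z)}\bigl(\psi(zt_n)-1\bigr)\prod_{i<n}\Bigl(\int_{u_i+\fp^m}\psi(zt_iw^2)\,dw\Bigr)dz. \]
If $\ord t_n\ge m-1$ and $\ord t_n-\ord t_{n-1}\ge2m-1+\ord4$, only the term $(y,u)=(0,0)$ occurs.
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{P}). Apply (\ref{schur}) and (\ref{schur2}) with $r=1$ to $S(f,T)-S(f,T_0\perp0)$. The vector $\rho(y,u)f$ depends only on $(y,u)$ modulo $\fp^m$. So we obtain the formula, with $(y,u)$ running over $(F/\fp^m)^n$.

Only $z$ with $\ord zt_n<0$ contribute, and this gives both assertions on $y$. For such $z$ put $l=-\ord zt_i\ge1$ and $j=\max(m,\lceil l/2\rceil)$. Translating $w$ by $\fp^j$ shows that the inner integral may be restricted to
\[ \ord2w\ge l-j=\min(l-m,\lfloor l/2\rfloor)\ge1-m. \]
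If $l\ge2m+\ord4$, this forces $w\in\fp^m$. Both assertions on $u$ follow.
\end{proof}

\begin{remark}
(1) By the Jordan splitting, every non-degenerate $T$ has an orthogonal basis spanning a lattice between $2\fo^n$ and $\fo^n$. By (\ref{P}), making $T$ diagonal therefore raises $m$ by at most $\ord4$. The vector $Af$ has level $\fp^m$, and $B\rho(y,u)f$ has level $4\fp^{3m}$. So the formula can be iterated, and the total number of terms is bounded in terms of $n$, $m$ and $F$.

(2) The numbers $h(y,u)$ and the values of $Af$ are finite sums plus geometric series with ratio $\lambda$. Indeed, for large $|z|$ each inner integral in $h(y,u)$ is $0$ or a Weil index times $|2zt_i|^{-1/2}$. Likewise, the list of minors after (\ref{zero}) shows that outside a compact set the integrand of (\ref{defA}) is multiplied by $\chi(\varpi)^2$ under $(y,z)\mapsto(\varpi^{-1}y,\varpi^{-2}z)$.
\end{remark}

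\subsection{A product formula}

Let $\chi$ be trivial on $1+\fp^m$. For a coprime symmetric pair $(C,D)$ over $\fo$, there is $b\in\Sym^n(\fo)$ with $D+Cb\in\GL_n(\fo)$. Hence, up to a constant and a translation by $P\cap\Sp(n,\fo)$, a cusp function of level $\fp^m$ is given by
\[ f(1,X)=\begin{cases}\chi(\det X)^{-1}&\text{if $X$ is invertible and }X^{-1}\equiv C_0\bmod\fp^m,\\0&\text{otherwise},\end{cases} \]
with $C_0\in\Sym^n(\fo)$. By the Jordan splitting we may take $C_0=0_r\perp C_1$, where $L=\varpi^mC_1^{-1}\equiv0\bmod\fp$. Put
\[ W_r(T)=\int_{Z^{-1}\in\Sym^r(\fp^m)}\int_{M_{n-r,r}(\fo)}\frac{|\det Z|^{n-r}}{\chi(\det Z)}\,\psi\bigl(\langle T[\sm{1\\U}],Z\rangle\bigr)\,dU\,dZ. \]

\begin{proposition}\label{cusp}
For this $f$ we have
\[ S(f,T)=|\det L|^r\,W_r(T[1_r\perp L])\int_{X_1^{-1}\equiv C_1\bmod\fp^m}\frac{\psi(\langle T,0_r\perp X_1\rangle)}{\chi(\det X_1)}\,dX_1. \]
The last integral is $|\det C_1|^s$ times a finite matrix Gauss sum that is independent of $s$.
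\end{proposition}

\begin{proof}
Write $X=\sm{1\\U}Z\,{}^t\!\sm{1\\U}+(0_r\perp X_1)$. Then $\det X=\det Z\det X_1$ and
\[ X^{-1}=\begin{pmatrix}Z^{-1}+\tp UX_1^{-1}U&-\tp UX_1^{-1}\\-X_1^{-1}U&X_1^{-1}\end{pmatrix}. \]
If $X_1^{-1}\equiv C_1\bmod\fp^m$, then $X_1\in C_1^{-1}\GL_{n-r}(\fo)$. So $X^{-1}\equiv C_0$ is equivalent to the three independent conditions $X_1^{-1}\equiv C_1$, $U\in LM_{n-r,r}(\fo)$ and $Z^{-1}\equiv0$. The first defines a compact set on which $|\det X_1|$ is constant.
\end{proof}

\begin{theorem}\label{product}
Let $q$ be odd, let $\chi$ have conductor $\fp^c$ with $c\ge2$, and let $T$ be non-degenerate. Let $\mathfrak A=\sm{\fo&\fp^c\\ \fo&\fo}\subset M_n(\fo)$, with blocks of sizes $r$ and $n-r$.
\begin{enumerate}[$(1)$]
\item $W_r(T[g])=\chi(\det g_{11})^2\,W_r(T)$ for $g=\sm{g_{11}&g_{12}\\g_{21}&g_{22}}\in\mathfrak A^\times$.
\item $W_r(T)=0$ unless $T[g]$ is diagonal for some $g\in\mathfrak A^\times$.
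\item If $T=\diag(t_1,\dots,t_n)$ and $\ord t_1\ge\dots\ge\ord t_r$, then
\[ W_r(T)=\prod_{i=1}^r\int_{\ord z\le-m}\frac{|z|^{n-i}}{\chi(z)}\,\psi(zt_i)\prod_{j=i+1}^n\Bigl(\int_\fo\psi(zt_ju^2)\,du\Bigr)dz. \]
Only $\ord zt_i=-c$ contributes to the $i$-th factor.
\end{enumerate}
\end{theorem}

Each factor in (3) is thus an elementary multiple of the classical Gauss sum of $\chi^{-1}$ or of its twist by the Legendre symbol. For $r=n$ and $m=c$ this is the situation of \cite{Ta}.

\begin{proof}
(1) Write $g\sm{1\\U}=\sm{1\\U'}g_1$ with $g_1=g_{11}+g_{12}U\equiv g_{11}\bmod\fp^c$. The map $U\mapsto U'$ is an isometric bijection of $M_{n-r,r}(\fo)$. Now substitute $Z'=g_1Z\,\tp g_1$.

(2) Put $\mathfrak L_j=\sm{\fp^j&\fp^c\\ \fo&\fp^j}$ and $E=1_r\perp0$. The radical of $\mathfrak A$ is $\mathfrak L_1$. Let $\mathfrak h$ and $\mathfrak s$ be the spaces of skew-adjoint and of self-adjoint matrices for $T$. They are orthogonal complements under the trace form.

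For $\xi\in\mathfrak h\cap\mathfrak L_{\lceil c/2\rceil}$, the matrix $g=(1+\xi)(1-\xi)^{-1}\in\mathfrak A^\times$ preserves $T$, and $\det g_{11}\equiv1+2\Tr(E\xi)\bmod\fp^c$. Suppose that $W_r(T)\ne0$. Since $\chi^2$ also has conductor $\fp^c$, part (1) shows that the ideal formed by the traces $\Tr(E\xi)$ lies in $\fp^c$. By duality
\[ E\in\mathfrak s+\mathfrak L_{\lfloor c/2\rfloor}\subset\mathfrak s+\mathfrak L_1. \]
Take $E'\in\mathfrak s\cap(E+\mathfrak L_1)$. The iteration $E'\mapsto3E'^2-2E'^3$ converges to an idempotent $E''\in\mathfrak s\cap(E+\mathfrak L_1)$. The matrix $g=E''E+(1-E'')(1-E)$ lies in $1+\mathfrak L_1$ and satisfies $gE=E''g$. So $T[g]$ is block diagonal, and each block can be diagonalized over $\fo$.

(3) We factor the integral in the manner of \cite{SH}. Fix a generic weight with $0<x_1<\dots<x_r<1/4$. Apply Gaussian elimination to $Z$, always taking the $x$-leading entry of the remaining Schur complement as pivot. A pivot $z$ at $(i,i)$ gives a block $(z)$. A pivot $z$ at $(i,i')$, $i<i'$, gives a block $\sm{z_1&z\\z&z_2}$ with $z_1\in z\fp$ and $z_2\in z\fo$. We obtain $Z=gD\,\tp g$, where $D$ consists of these blocks and $g\in\GL_r(\fo)$ is unipotent. For each index $j$ eliminated after $i$, the entry $g_{ji}$ ranges over $\fo_{ij}$, where $\fo_{ij}=\fo$ for $j>i$ and $\fo_{ij}=\fp$ for $j<i$.

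Take $Ug$ as a new variable. Fix the positions of the pivots and their classes modulo $1+\fp$. The corresponding part of $W_r(T)$ is then a product of integrals, one for each block of $D$.

For a block $D_1$ of size two, the integrand is a constant times
\[ \chi(z_1z_2-z^2)^{-1}\psi(z_1t_i+z_2t_{i'})\prod_j\int_{\fo_{ij}\times\fo_{i'j}}\psi(t_j\,\tp uD_1u)\,du, \]
where $j$ runs over the later indices, including all $j>r$. On $\fo_{ij}\times\fo_{i'j}$ the form $D_1$ is a hyperbolic plane scaled by a fixed power of $\varpi$. So the last product is constant. For fixed $z_1,z_2$, the element $z_1z_2-z^2$ runs uniformly over a coset of $1+\fp$. Since $\chi$ is wild, the integral vanishes.

For a block $(z)$, the integrand is a constant times
\[ \chi(z)^{-1}\psi(zt_i)\prod_j\int_{\fo_{ij}}\psi(zt_ju^2)\,du. \]
Again the product is constant on a coset of $1+\fp$. Every tame twist of $\chi$ has conductor $\fp^c$, so the integral vanishes unless $\ord zt_i=-c$.

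In a surviving part the pivots are therefore diagonal, and occur in the order $1,\dots,r$. The condition $Z^{-1}\in\Sym^r(\fp^m)$ says that each pivot has order at most $-m$. The $i$-th pivot contributes $|z|^{r-i}$ to the Jacobian. Summing over the classes of the pivots gives (3).
\end{proof}

\section{Examples}\label{S6}

We first return to $\varGamma_0^n(\fp)$, now over any $F$. Let $\chi$ be tame with $\chi^2$ unramified, and take all $x_i$ close to $1/4$, so that $\cI_x\subset\varGamma_0^n(\fp)$. The vectors on which $\sm{*&*\\ *&D}\in\varGamma_0^n(\fp)$ acts by $\chi(\det D)$ have the usual basis, indexed by the rank $\nu$ of $C$ modulo $\fp$. By Lemma \ref{cells} this basis is $\phi_\nu=\sum_{\#J=n-\nu}f_J$. Up to a scalar, $U(p)$ acts on their span as
\[ (\mathcal Uf)(C,D)=\sum_{b\in\Sym^n(\fo/\fp)}f\bigl(C,\varpi^{-1}(D+Cb)\bigr). \]
The definitions give $A\mathcal U=\mathcal UA$ and $B\mathcal U=q^n\chi(\varpi)\,\mathcal UB$. They also give $\mathcal U\phi_n=\phi_n$, $B\phi_n=0$, and $B\phi_\nu=\phi_\nu$ for $\nu<n$. By induction $\mathcal U$ is triangular, with the distinct eigenvalues $\prod_{i=\nu+1}^nq^i\chi(\varpi)$. Let $\phi^{(\nu)}\in\phi_\nu+\sum_{j>\nu}\C\phi_j$ be the eigenfunctions, and put $S_n^{(\nu)}(T,s)=S(\phi^{(\nu)},T)$. Terms with $\nu<0$, or with $\nu$ larger than the degree, are zero.

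\begin{corollary}\label{cor}
If $T$ is of type I with $a_n>-1$, then
\[ S_n^{(\nu)}(T,s)=\frac{1-q^{\nu-n}\lambda}{1-\lambda}S_{n-1}^{(\nu-1)}(T_0,s-1)+h\,S_{n-1}^{(\nu)}(T_0,s). \]
\end{corollary}

\begin{proof}
Comparing eigenvalues, we get $B\phi^{(\nu)}=\phi^{(\nu)}$ and $A\phi^{(\nu)}=c\,\phi^{(\nu-1)}$ for some $c$. To find $c$, evaluate at $(1,0)w_I$ with $\#I=n-\nu$. By Proposition \ref{AB} only $\phi_\nu$ contributes. Put $q^l=\max(1,|y_j|\ (j\in I))$. By (\ref{weights}) the integrand of (\ref{defA}) is $\chi(\varpi)^{2l}$ if $|z|\le q^{2l}$ and all $|y_i|\le q^l$, and it is $0$ otherwise. Hence $c=1+(1-q^{\nu-n})\sum_{l\ge1}\lambda^l$. Now apply Theorem \ref{recI}.
\end{proof}

For odd $q$, a non-degenerate integral diagonal form with non-decreasing orders is of type I: take $2\alpha_i=\ord t_{ii}$ and $x_1>\dots>x_n$. So Corollary \ref{cor} contains (\ref{gunji}). The case $\nu=0$ identifies $h$ with $-H_n/(1-p^{n+1-2s})$.

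Next let $F=\Q_2$, $\chi=|\cdot|^s$ and $T=v_1^2+v_2^2$. The equivalent form $v_1^2+2v_1v_2+2v_2^2$ is of type I with $\alpha=(0,1/2)$. Here $e=1$, $\ve_1(T_0)=1$ and $\ve_1(T)=\ve_2(T_0)=0$. Proposition \ref{unram} and Corollary \ref{cor} give
\[ h=-\frac{2^{3-2s}(1-2^{2-2s})}{1-2^{3-2s}},\qquad S_2^{(1)}(T,s)=-\frac{2^{2-s}(1-2^{2-2s})}{1-2^{2-s}}. \]
Since $\phi_1=\phi^{(1)}+3\cdot2^{-s}(1-2^{2-s})^{-1}\phi_2$, we get $S(\phi_1,T)=-2^{-s}-2^{2-2s}$. Summing directly over the matrices of rank one modulo $\Sym^2(\Z_2)$ gives the same value.

Finally let $F$ be arbitrary, $\chi=|\cdot|^s$ and $T=\varpi^ev_1v_2$ with $e\ge0$. This form is of type II when $x_1<x_2$. With $u=q^{1-s}$ and $\lambda=qu^2$ we find
\[ h_1=\frac{(1-q^{-1})(qu)^{e+1}}{1-qu},\qquad h_2=uh_1,\qquad h_3=\frac{\lambda^{e+1}(1+u)(u-q^{-1})(1-q^{-1}u)}{(1-\lambda)(1-u)}. \]
For $e=0$ and the spherical vector $\sum_Jf_J$, Theorem \ref{recII} returns the classical value $(1-q^{-s})(1+q^{1-s})$.

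\end{document}
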